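# Three-layer percolation: the sharp degree threshold on trees, and a unique infinite cluster in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the layers model, vertices receive independent uniform ages, and $T_k$ is the set of vertices with at most $k-1$ younger neighbours. Hermon proved that $T_3$ percolates on every tree of minimum degree at least 3 whose degrees at depth $r$ are $O(a^r)$ for some $a<\sqrt{4/3}$. We show that the exact condition is $O(\lambda^r)$, where $\lambda=1.2790\ldots$ is determined by an Airy equation. We also prove that $T_3(\mathbb Z^d)$ has a unique infinite cluster for all large $d$. Existence in high dimensions was previously known for four layers, and three is optimal.

## 1. Introduction

Give the vertices of a locally finite graph $G$ independent ages $X_v$, uniform on $[0,1]$. Let $T_k(G)$ be the subgraph induced by the vertices with at most $k-1$ younger neighbours. Its vertices are called *open* and its components *clusters*. The existence of an infinite cluster is a tail event, so it has probability 0 or 1.

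### Previous results

Feige, Hermon and Reichman [1] proved that $T_4(\mathbb Z^2)$ almost surely has a unique infinite cluster. Hermon [2] proved the following almost sure statements, where $|v|$ denotes distance from the root.

- $T_2(G)$ has only finite clusters, for every countable locally finite $G$.
- $T_3$ has an infinite cluster on every rooted tree with $3\le \deg v\le Ca^{|v|}$, provided $a<\sqrt{4/3}=1.1547\ldots$
- $T_4(\mathbb Z^d)$ has an infinite cluster for all large $d$.

He observed that the tree theorem needs a growth condition, but did not determine the optimal $a$. He also asked whether $T_3(\mathbb Z^d)$ has a unique infinite cluster for every $d$. To our knowledge, these results have not been improved.

### New results

Let $u''=s^2xu$ with $u(0)=0$ and $u'(0)=1$, and put
$$F(s)=u'(1)-su(1)=1-s+\frac{s^2}{3}-\frac{s^3}{3\cdot4}+\frac{s^4}{3\cdot4\cdot6}-\frac{s^5}{3\cdot4\cdot6\cdot7}+\cdots .$$
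The factors in the denominators run through $3,4,6,7,9,10,\dots$ Truncating this alternating series after the terms in $s^7$ and $s^8$, respectively, gives $F(1.5625)>0.0004$ and $F(1.564)<-0.0001$.

From now on, $s$ is a zero of $F$ in $(1.5625,1.564)$, and
$$\lambda=2/s<1.28 .$$
Theorem 1 holds for any such zero, so there is only one. Numerically, $s\approx1.56369$ and $\lambda\approx1.27903$.

**Theorem 1.** *Let $(\Delta_r)_{r\ge0}$ be integers with $\Delta_r\ge3$. The following are equivalent.*

*(a) $\sup_r \Delta_r\lambda^{-r}<\infty$.*

*(b) On every rooted tree with $3\le\deg v\le\Delta_{|v|}$ for all $v$, $T_3$ almost surely has an infinite cluster.*

This replaces $\sqrt{4/3}$ by the optimal constant and includes the critical case. No unbounded extra factor can be allowed.

**Theorem 2.** *For all sufficiently large $d$, $T_3(\mathbb Z^d)$ almost surely has an infinite cluster. For all $d\ge1$ and $k\ge3$, $T_k(\mathbb Z^d)$ almost surely has at most one infinite cluster.*

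By Hermon's theorem on $T_2$, three layers is optimal. Theorem 2 answers his question for large $d$ and settles its uniqueness part for every $d$. We do not decide existence in small dimensions.

Sections 2–4 prove Theorem 1. The main step is to show that, after a natural normalisation, paths of degree-three vertices have the smallest exponential growth rate. We then use the second moment method for quasi-independent percolation, as in Lyons [3] and in [2]. Sections 5 and 6 prove Theorem 2 and are independent of Sections 2–4. Until Section 6, "open" refers to $T_3$.

## 2. Transfer operators for paths

Let $\mathbf b=(b_1,\dots,b_n)$ be a sequence of positive integers. Its *caterpillar* is a path $v_1,\dots,v_n$ with $b_i-1$ extra leaves attached to $v_i$. In this graph, put
$$Q(\mathbf b)=\mathbb P(v_1,\dots,v_n\text{ are open}),\qquad W(\mathbf b)=b_1\cdots b_n\,Q(\mathbf b).$$
Both equal 1 for the empty sequence. For a single entry, $Q(b)=\min(1,3/b)$. We write concatenation of sequences as a product. Note that deleting edges never closes an open vertex.

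Now give $v_1$ one more neighbour, of fixed age $x\in[0,1]$, and define
$$D_{\mathbf b}(x)=b_1\cdots b_n\,\mathbb P(\text{all }v_i\text{ open},\ X_{v_1}<x),$$
$$U_{\mathbf b}(x)=b_1\cdots b_n\,\mathbb P(\text{all }v_i\text{ open},\ X_{v_1}>x).$$
For the empty sequence set $(D,U)=(0,1)$. For any pair $(D,U)$ of continuous nonnegative functions on $[0,1]$, write
$$S=D+U,\qquad V=U+(1-x)D=S-xD .$$
Subscripts and hats carry over to $S$ and $V$. In particular, $S_{\mathbf b}(1)=W(\mathbf b)$.

Given $b$, let $p_j(y)=b\,\mathbb P(\mathrm{Bin}(b-1,y)=j)$. If $Y_0<\dots<Y_{b-1}$ are the order statistics of $b$ independent uniform variables, then $p_j$ is the density of $Y_j$ for $j<b$. For $j\ge b$ it is zero.

Prepending $b$ to a sequence transforms its pair by the positive linear operator
$$L_b(D,U)(x)=\left(\int_0^x\big[(p_0+p_1)S+p_2U\big],\ \ \int_x^1\big[p_0S+p_1U\big]\right).\tag{1}$$
To see this, condition on the age $y$ of the new first vertex. If $y<x$, it may have two younger leaves when the next path vertex is older or absent, and one otherwise. If $y>x$, both allowances drop by one. As a special case,
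$$L_2(D,U)(x)=\left(2\int_0^xS,\ \ 2\int_x^1V\right).\tag{2}$$

**Lemma 3.** *For all sequences $\mathbf a,\mathbf b$,*
$$\tfrac19\,Q(\mathbf a)Q(\mathbf b)\le Q(\mathbf{ab})\le Q(\mathbf a)Q(\mathbf b).$$

*Proof.* The upper bound follows by deleting the edge that joins the two caterpillars.

By (1), each $U_{\mathbf b}$ is a nonincreasing polynomial and each $S_{\mathbf b}$ is a nondecreasing polynomial on $[0,1]$. We show by induction that
$$S_{\mathbf b}(1)\le3S_{\mathbf b}(0).\tag{3}$$
This holds for the empty sequence. Suppose it holds for the pair $(D,U)$ of some sequence, and let $(\hat D,\hat U)=L_b(D,U)$. If $b=1$, then $\hat S$ is constant. If $b\ge2$, then $\int_0^1p_2U\le\int_0^1p_1U$ because $U$ is nonincreasing. Also $\mathbb P(Y_0\le x<Y_1)=bx(1-x)^{b-1}\le\frac12$, so
$$\int_0^1(p_1-p_0)S=\int_0^1S'(x)\,\mathbb P(Y_0\le x<Y_1)\,dx\le\frac{S(1)-S(0)}2\le S(0)\le\int_0^1p_0S .$$
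Hence $\hat S(1)\le3\int_0^1p_0S+\int_0^1p_1U\le3\hat S(0)$, which proves (3).

By (3) and reversal, with probability at least $Q(\mathbf b)/3$ the path is open and a prescribed end vertex has at most one younger neighbour. Require this independently in the two caterpillars, at the ends to be joined. Both paths then stay open when the joining edge is added. ∎

## 3. Degree three is the worst case

Put $\mu=1.28$, so that $\mu>\lambda$.

**Proposition 4.** *Let $\mathbf b$ have $n$ entries, all at least 2, of which $N$ are at least 3. Then*
$$W(\mathbf b)\ge\tfrac12\lambda^{n-N}\mu^N .$$
*If $N=0$, then also $W(\mathbf b)\le8\lambda^n$.*

We use two elementary inequalities. For $A,B\ge0$ and $m\in[0,1]$,
$$(1-m)A+mB\ge m(1-m)\big(\sqrt A+\sqrt B\big)^2,\tag{4}$$
since the difference is a square. For nondecreasing $f$, comparing weighted averages gives
$$\int_x^1(1-y)f(y)\,dy\ge(1-x)^2\int_0^1(1-y)f(y)\,dy .\tag{5}$$

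### 3.1 An eigenfunction of $L_2$

With $u$ as in the introduction, let
$$S_*=u'=1+\frac{s^2}3x^3+\frac{s^4}{72}x^6+\cdots,\qquad D_*=su=sx+\frac{s^3}{12}x^4+\frac{s^5}{504}x^7+\cdots,$$
and let $U_*=S_*-D_*$. Then $D_*'=sS_*$, $U_*'=-sV_*$ and $U_*(1)=F(s)=0$. Since $V_*=(1-x)S_*+xU_*$, the function $e^{sx^2/2}U_*$ is nonincreasing, so $U_*\ge0$. By (2),
$$L_2(D_*,U_*)=\lambda(D_*,U_*).\tag{6}$$

The series and the bounds on $s$ give $s^2/3>0.81$ and $S_*(1)<1.91$. Hence
$$1+0.81x^3\le S_*\le1+x^3,\qquad D_*\le s(x+x^4/4).\tag{7}$$
The function $\psi=V_*/(1-x)$ satisfies
$$\psi'=\frac{U_*\,\big(1-sx(1-x)\big)}{(1-x)^2}\ge0,\qquad\psi(0)=1,\qquad\psi(1^-)=S_*(1).$$
Since $U_*(x)=s\int_x^1(1-y)\psi(y)\,dy$ and $U_*(0)=1$, it follows, using (5), that
$$(1-x)^2\le U_*(x)\le\tfrac{1.91}{2}\,s(1-x)^2 .\tag{8}$$

### 3.2 Two classes of pairs

Put
$$\kappa(m)=1.015+0.815\min(m,\,0.8),$$
so that $\max\kappa=1.667$. Define two classes of pairs $(D,U)$ by the following conditions, required for all $x,m\in[0,1]$:
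$$\mathcal A:\qquad S(x)\ge1+\tfrac34x^2,\qquad U(x)+(1-m)D(x)\ge(1-m)\kappa(m);$$
$$\mathcal B:\qquad S\ge S_*,\qquad V\ge V_*,\qquad U(x)\ge(1-x)^2 .$$

**Lemma 5.** *The operator $\lambda^{-1}L_2$ maps $\mathcal A\cup\mathcal B$ into $\mathcal B$.*

*Proof.* Write $(\hat D,\hat U)=\lambda^{-1}L_2(D,U)$. If $(D,U)\in\mathcal B$, then (2) and (6) give $\hat D\ge D_*$ and $\hat U\ge U_*$. By (8), the image is in $\mathcal B$.

Now let $(D,U)\in\mathcal A$. By (2),
$$\hat D(x)\ge s\left(x+\frac{x^3}4\right),\qquad\hat U(x)\ge s\int_x^1(1-y)\kappa(y)\,dy .\tag{9}$$
Thus $\hat D\ge D_*$ by (7). Moreover,
$$\int_0^1(1-y)\kappa(y)\,dy=\frac{1.015}2+\frac{0.815\,(1-0.2^3)}6>0.6422>0.64>\frac1s,$$
so (5) gives $\hat U\ge(1-x)^2$. It remains to prove $\hat V\ge V_*$, since then $\hat S=\hat V+x\hat D\ge S_*$.

*Case $x\ge0.8$.* By (7), (8) and (9),
$$\frac{\hat V-V_*}{s}\ge(1-x)^2\left(\frac{x^3}4-\frac{1.91-1.667}2\right)\ge(1-x)^2(0.128-0.1215)\ge0 .$$

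*Case $x\le0.8$.* Evaluating (9) gives
$$\frac{\hat V}s\ge0.6422-0.015x-0.9x^2+\frac{1.565}3x^3-\frac14x^4 .$$
The alternating series for $V_*=S_*-xD_*$ gives
$$\frac{V_*}s\le\frac1s-x^2+\frac s3x^3-\frac{s^2}{12}x^5\Big(1-\frac{sx}6\Big)\le0.64-x^2+\frac{1.565}3x^3-0.16x^5 .$$
Therefore
$$\frac{\hat V-V_*}s\ge0.0022-0.015x+x^2\big[0.1-0.25x^2+0.16x^3\big].$$
The bracket is decreasing on $[0,0.8]$. On $[0,0.5]$ it is at least $0.0575$, and the resulting quadratic has negative discriminant. On $[0.5,0.8]$ it is at least $0.0219$, and the resulting quadratic is increasing there and positive at $0.5$. ∎

For larger $b$ we compare with one explicit curve. Define
$$\bar\alpha(y)=(1-y^2)(3+2y^2),\qquad\bar\beta(y)=3(1-y)^2(1+1.6y-y^2),$$
$$\bar D(x)=\int_0^x\bar\alpha=3x-\tfrac13x^3-0.4x^5,$$
$$\bar U(x)=\int_x^1\bar\beta=1.3-3x+0.6x^2+3.2x^3-2.7x^4+0.6x^5 .$$

**Lemma 6.** *The pair $\mu^{-1}(\bar D,\bar U)$ belongs to $\mathcal A$.*

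*Proof.* For the first condition, expand to check that
$$\bar D+\bar U-\mu\big(1+\tfrac34x^2\big)=0.02+x^2(1-x)(2.3x-0.36)+x^3\Big(\tfrac15(1-x)^2+\tfrac1{150}\Big).$$
The middle term can be negative only for $x<0.16$, where it exceeds $-0.01$. So the sum is positive.

For the second condition, let
$$H(q)=\min_{0\le x\le1}\big(\bar U(x)+q\bar D(x)\big).$$
We need $H(q)\ge\mu q\,\kappa(1-q)$ on $[0,1]$. The function $H$ is concave, $H(0)=0$, and the right side is linear on $[0,0.2]$. It therefore suffices to prove
$$E(q):=H(q)-2.3424q+1.0432q^2\ge0\qquad(0.2\le q\le1).$$

The ratio
$$q(x)=\frac{\bar\beta(x)}{\bar\alpha(x)}=\frac{(1-x)(1+1.6x-x^2)}{(1+x)(1+2x^2/3)}$$
is decreasing, because its logarithmic derivative is at most $-2+1.6$. Hence the minimum defining $H(q(x))$ is attained at $x$. Substitution gives the following table. The three middle rows are rounded, and the last row gives lower bounds.

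| $x$ | 0 | 0.15 | 0.3 | 0.4 | 0.5 | 0.6 | 0.66 | 0.72 |
|---|---|---|---|---|---|---|---|---|
| $q(x)$ | 1 | .88659 | .70610 | .57315 | .44286 | .32258 | .25720 | .19763 |
| $\bar D(x)$ | 0 | .44884 | .89003 | 1.17457 | 1.44583 | 1.69690 | 1.83407 | 1.95819 |
| $\bar U(x)$ | 1.3 | .87298 | .51999 | .33782 | .2 | .10394 | .06417 | .03593 |
| $\sqrt{E(q(x))}\ge$ | .028 | .118 | .120 | .105 | .086 | .064 | .048 | .026 |

Any two consecutive values $q>q'$ in the table satisfy
$$\sqrt{E(q)}+\sqrt{E(q')}\ge1.03\,(q-q').$$
Since $1.03^2>1.0432$, concavity of $H$ and (4) give, for $t\in[0,1]$,
$$E\big((1-t)q+tq'\big)\ge(1-t)E(q)+tE(q')-1.0432\,t(1-t)(q-q')^2\ge0 .$$
The seven intervals cover $[0.2,1]$. ∎

**Lemma 7.** *For every $b\ge3$, the operator $\mu^{-1}L_b$ maps $\mathcal A\cup\mathcal B$ into $\mathcal A$.*

*Proof.* Let $\tau=Y_3$ if $b\ge4$, and $\tau=1$ if $b=3$. Given $\tau$, the variables $Y_0,Y_1,Y_2$ are the order statistics of three independent uniform variables on $[0,\tau]$. So, with $\xi=\min(1,x/\tau)$, formula (1) becomes
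$$L_b(D,U)(x)=\mathbb E\left(\int_0^\xi\alpha_\tau,\ \int_\xi^1\beta_\tau\right),\tag{10}$$
where
$$\alpha_t(y)=3\big[(1-y^2)S(ty)+y^2U(ty)\big],\qquad\beta_t(y)=3(1-y)\big[(1-y)S(ty)+2yU(ty)\big].$$
We claim that
$$\alpha_t\ge\bar\alpha\quad\text{and}\quad\beta_t\ge\bar\beta\qquad(0<t\le1).\tag{11}$$
Given (11), the right side of (10) dominates $\mathbb E(\bar D(\xi),\bar U(\xi))$ in both coordinates. The conditions defining $\mathcal A$ are linear in $(D,U)$ with nonnegative coefficients, and $\xi\ge x$. Lemma 6 then completes the proof.

*Proof of (11) for $\mathcal A$.* Here $(1-m)S+mU\ge(1-m)\kappa(m)$ at every point. Taking $m=y^2$ and using $\kappa(m)\ge1+\frac23m$ gives $\alpha_t\ge\bar\alpha$.

Taking $m=2y/(1+y)$ gives $\beta_t(y)\ge3(1-y)^2\kappa(m)$, so we need $\kappa(m)\ge1+1.6y-y^2$. For $m\ge0.8$ this holds because the right side is at most $1.64$. For $m\le0.8$, the difference multiplied by $1+y$ is
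$$y^3-0.6y^2+0.045y+0.015=(y-0.358)^2(y+0.116)+0.000132976-0.000108\,y>0 .$$

*Proof of (11) for $\mathcal B$.* Here $S(z)\ge1+0.81z^3$ and $U(z)\ge(1-z)^2$ for all $z$. Thus
$$\sqrt{S(z)-1}+\sqrt{U(z)}\ge0.9z^{3/2}+1-z\ge1-\frac{4}{27\cdot0.81}>\sqrt{2/3}.$$
By (4), $(1-m)S+mU\ge(1-m)(1+\frac23m)$. Taking $m=y^2$ gives $\alpha_t\ge\bar\alpha$.

Next, the function $z\mapsto(1-y)(1+0.81z^3)+2y(1-z)^2$ has derivative $2.43(1-y)z^2-4y(1-z)$, which is nonpositive on $[0,y]$. Since $ty\le y$,
$$\beta_t(y)\ge3(1-y)^2(1+2y-2y^2+0.81y^3)=\bar\beta(y)+3y(1-y)^2(0.4-y+0.81y^2).$$
The last quadratic has negative discriminant, so $\beta_t\ge\bar\beta$. ∎

*Proof of Proposition 4.* The constant pair $(0,2)$ lies in $\mathcal A$. By Lemmas 5 and 7,
$$2\lambda^{-(n-N)}\mu^{-N}(D_{\mathbf b},U_{\mathbf b})\in\mathcal A\cup\mathcal B .$$
Every pair in this union has $S(1)\ge1$, which gives the lower bound.

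For the upper bound, the pair $L_2(0,1)$ has $S=2\le4S_*$ and $V=2(1-x^2)\le4(1-x)\le4V_*$. By (2), (6) and induction, a sequence of $n\ge1$ twos has $W\le4\lambda^{n-1}S_*(1)\le8\lambda^n$. ∎

## 4. Proof of Theorem 1

**(a) implies (b).** Put $b_v=\deg v-1$, so that $2\le b_v\le C\lambda^{|v|}$ for some $C$. Let $\mathbf b_v$ list these numbers along the path from the root to $v$, including both ends. Let $A_v$ be the event that this path is open.

The path and its neighbours form the caterpillar of $\mathbf b_v$ with one more leaf at each end. By Lemma 3,
$$\mathbb P(A_v)=Q(1\,\mathbf b_v\,1)\ge Q(\mathbf b_v)/81 .\tag{12}$$

Let $v\ne v'$ have the same depth, and let $w$ be their last common ancestor. Write $\mathbf b_v=\mathbf b_w\mathbf c$, $\mathbf b_{v'}=\mathbf b_w\mathbf c'$ and $\mathbf b_w=\mathbf a\,b_w$. Delete the edges from $w$ towards $v$, towards $v'$, and to its parent if it has one. At least $b_w-2$ neighbours of $w$ remain. The resulting pieces are independent, so
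$$\mathbb P(A_v\cap A_{v'})\le Q(\mathbf a)\,Q(b_w-1)\,Q(\mathbf c)\,Q(\mathbf c').$$
Now $Q(b_w-1)\le2Q(b_w)$. By Lemma 3 and (12), there is an absolute constant $C_0$ such that
$$\frac{\mathbb P(A_v\cap A_{v'})}{\mathbb P(A_v)\mathbb P(A_{v'})}\le\frac{C_0}{Q(\mathbf b_w)} .\tag{13}$$
By (12), we may take this to hold also when $v=v'=w$.

Let $(\gamma_r)_{r\ge0}$ be the ray from the root that moves to a uniformly chosen child at each step. Put $\nu(w)=\mathbb P(\gamma_{|w|}=w)$. Every vertex $v$ has at least $b_v$ children, so $\nu(w)/Q(\mathbf b_w)\le b_w/W(\mathbf b_w)$. The variable
$$Z_n=\sum_{|v|=n}\nu(v)\frac{\mathbf 1_{A_v}}{\mathbb P(A_v)}$$
has mean 1, and (13) gives
$$\mathbb EZ_n^2\le C_0\sum_{|w|\le n}\frac{\nu(w)^2}{Q(\mathbf b_w)}\le C_0\,\mathbb E\sum_{r\ge0}\frac{b_{\gamma_r}}{W(\mathbf b_{\gamma_r})}.$$

Apply Proposition 4 along any ray. If $b_{\gamma_r}=2$, the $r$th term is at most $4\lambda^{-r}$. If $\gamma_r$ is the $j$th vertex of the ray with $b\ge3$, the term is at most $2C(\lambda/\mu)^j$. Both bounds are summable, so $\sup_n\mathbb EZ_n^2<\infty$.

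Hence $\mathbb P(Z_n>0)\ge1/\mathbb EZ_n^2$ is bounded away from zero, and the cluster of the root is infinite with positive probability. The zero–one law gives (b).

**(b) implies (a).** Suppose (a) fails. Choose $1\le r_1<r_2<\cdots$ with $\Delta_{r_j}-1\ge48^j\lambda^{r_j}$. Consider the tree with degree $\Delta_{r_j}$ at depth $r_j$ and degree 3 at all other depths.

Fix a vertex $v$ other than the root, and take $j$ with $r_j>|v|$. All descending paths from $v$ to depth $r_j$ have the same sequence $\mathbf b$. It has length at most $r_j$, and splits into at most $j$ runs of twos and at most $j$ single entries. A single entry has $W\le3$. By Lemma 3 and Proposition 4, $W(\mathbf b)\le24^j\lambda^{r_j}$.

The number of these paths is the product of all entries of $\mathbf b$ except the last, and each is open with probability at most $Q(\mathbf b)$. So the expected number of open ones is at most
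$$\frac{W(\mathbf b)}{\Delta_{r_j}-1}\le2^{-j}.$$
Thus almost surely no vertex starts an infinite open descending path. All clusters are therefore finite, and (b) fails. ∎

## 5. Existence of an infinite cluster in $T_3(\mathbb Z^d)$

We approximate bounded pieces of the lattice by a Poisson tree and join them using oriented percolation in the plane. This strategy goes back to Penrose [4] and Häggström–Meester [5]. Reserving a small fraction of the coordinates for oriented steps is an idea of Kesten [6]. Grouping path vertices in pairs is taken from [2].

### 5.1 The Poisson tree

Fix $K\ge1$. In the *Poisson tree*, each vertex independently has children of types $0,1,2,3$. Their labels form independent Poisson processes on $[0,K]$, of rates
$$\rho_0=\tfrac9{10},\qquad\rho_1=\rho_2=\tfrac1{40},\qquad\rho_3=\tfrac1{20}.$$
The root has label 0.

For $i\in\{1,2\}$, let $\omega_i$ be the word consisting of $2n-2$ zeros followed by three letters $i$. Call a descending path $v_0,\dots,v_{2n+1}$ from the root *$i$-good* if the types of $v_1,\dots,v_{2n+1}$ spell $\omega_i$ and:

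- $v_0$ has at most one child of label at most 1;
- each of $v_1,\dots,v_{2n}$ has at most two neighbours of smaller label;
- $v_{2n+1}$ has label at most 1.

Let $N_i$ be the number of $i$-good paths. We bound its mean using the Mecke formula for Poisson processes. In that formula, the off-path children of the path vertices form independent Poisson processes of total rate 1.

Require that $v_0$ has no off-path child of label at most 1. In each pair $\{v_{2j-1},v_{2j}\}$, require that the vertex with the larger label has no off-path child below its own label, and that the other vertex has at most one. These requirements imply the first two conditions above. Hence
$$\mathbb EN_i\ge e^{-1}\,40^{-3}\,(0.9)^{2n-2}J_K^{\,n},\qquad J_K=\int_0^K\!\!\int_0^Ke^{-x-y}\big(1+\min(x,y)\big)\,dx\,dy .$$
As $K\to\infty$, $J_K\to3/2$, and $0.81\cdot\frac32>1$. So we can fix $K$ and $n$ with $\mathbb EN_i\ge2$.

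Fix $\delta>0$ such that independent oriented site percolation on $\mathbb Z_{\ge0}^2$ with parameter $1-3\delta$ survives with positive probability. By the law of large numbers, fix $M$ such that, with probability at least $1-\delta$, a forest of $M$ independent Poisson trees has at least $M$ $i$-good paths for both values of $i$. Finally, fix $R$ such that, with probability at least $1-\delta$, this forest has at most $R$ vertices of depth at most $2n+1$. None of these constants depends on $d$.

### 5.2 The exploration

Give $v\in\mathbb Z^d$ the label $2dX_v$, and call $v$ *low* if its label is at most $K$. Choose disjoint sets $I_1,I_2$ of $\lfloor d/20\rfloor$ coordinates each, and define
$$\pi(v)=\Big(\sum_{j\in I_1}v_j,\ \sum_{j\in I_2}v_j\Big)\in\mathbb Z^2 .$$
This map does not increase $\ell^1$ distances.

A step $\pm e_j$ with $j\notin I_1\cup I_2$ has type 0. A step $+e_j$ with $j\in I_i$ has type $i$. All other steps have type 3. There are $2d(\rho_i+o(1))$ steps of type $i$.

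We call points of $\mathbb Z_{\ge0}^2$ *sites*, and write $f_1,f_2$ for the unit vectors of the plane. When a site $z$ is *reached*, it receives $M$ *seeds*, which are vertices of $\pi^{-1}(3z)$ with labels at most 1.

To start, choose $M$ pairwise non-adjacent vertices of $\pi^{-1}(0)$ and condition on their labels being at most 1. This event has positive probability. Reveal these labels and declare the origin reached, with these seeds.

We process the reached sites one at a time, in nondecreasing order of $z_1+z_2$. To process $z$, let $\mathcal I$ be the set of $i$ such that $z+f_i$ has not yet been reached. Grow a forest from the seeds of $z$ by the following rules.

1. To *expand* a vertex, reveal its unrevealed neighbours one at a time. The low ones become its children, typed by their steps.
2. In breadth-first order, expand each vertex of the forest whose word of types is a proper prefix of some $\omega_i$ with $i\in\mathcal I$.
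3. Abort immediately if more than $R$ children have been found in total, or if a new child is adjacent to a revealed low vertex other than its parent. Call the second event a *collision*.

The site $z$ *succeeds* if there is no abort and the forest has at least $M$ $i$-good paths for each $i\in\mathcal I$. For this test, the seeds of $z$ are treated as having label 0. On success, each $z+f_i$ with $i\in\mathcal I$ is reached, and the endpoints of $M$ of the $i$-good paths become its seeds.

**Good paths give open paths.** We first check the following property.

$(*)$ When the processing of $z$ starts, no seed of $z$ has a revealed low neighbour other than its parent.

This holds for the origin. For other sites, it holds when the seeds are assigned, because there was no collision and these seeds were not expanded. Any vertex expanded between then and the processing of $z$ projects onto a segment $[3z',3z'+3f_i]$ with $z'\ne z$ and $z'+f_i\ne z$. It is therefore at distance at least 3 from the seeds of $z$. So no further neighbour of these seeds is revealed, and $(*)$ follows.

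Suppose $z$ succeeds. By $(*)$ and the absence of collisions, the low lattice neighbours of each expanded vertex are exactly its children and its parent, if it has one. Every younger neighbour of a low vertex is low. Hence $v_1,\dots,v_{2n}$ are open on every good path. The seed $v_0$ is also open, since only its parent and at most one child can be younger.

Consequently, if infinitely many sites are reached, one of the $M$ initial seeds lies in an infinite cluster.

**Success is likely.** Condition on everything revealed before a vertex $v$ is expanded. Call a neighbour of $v$ *exceptional* if it equals, or is adjacent to, a revealed low vertex other than $v$. Every revealed neighbour is exceptional, since it is an initial seed or was revealed by expanding another low vertex.

Processing a site $z'$ reveals at most $R+1$ low vertices, all projecting to within distance 3 of $3z'$. So the number of revealed low vertices within distance 2 of $v$ is bounded in terms of $M$ and $R$. Two distinct lattice vertices have at most two common neighbours. Thus $v$ has $O(1)$ exceptional neighbours, uniformly in $d$ and in the history.

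With probability $1-O(1/d)$, no unrevealed exceptional neighbour is low. In that case the expansion causes no collision, because neighbours of $v$ are not adjacent to each other.

The non-exceptional neighbours have independent labels, uniform on $[0,2d]$. There are $2d(\rho_i+o(1))$ of type $i$, and each is low with probability $K/(2d)$. By the Poisson approximation to the binomial distribution, the types and labels of the children of $v$ are within total variation distance $o(1)$ of those in the Poisson tree. This bound is uniform in the history.

Processing a site takes at most $M+R$ expansions. We may therefore couple it with the same exploration of $M$ independent Poisson trees, with error probability $o(1)$. For large $d$, each processed site succeeds with conditional probability at least $1-3\delta$, given the past.

After a success at $z$, both $z+f_1$ and $z+f_2$ are reached. By sequential coupling, the reached set contains the cluster of the origin in independent oriented site percolation with parameter $1-3\delta$. It is therefore infinite with positive probability. The zero–one law gives the existence assertion of Theorem 2. ∎

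## 6. Uniqueness

Fix $k\ge3$. Since $T_k(\mathbb Z)=\mathbb Z$, assume $d\ge2$. The Burton–Keane theorem [7] does not apply directly, because the model need not have finite energy. Instead we modify configurations by increasing ages. Increasing the age of a vertex cannot close any other vertex.

For a subgraph $G$ of $\mathbb Z^d$, let $e(G)$ be its number of ends. This is the supremum, over finite sets $\Lambda$, of the number of infinite components of $G\setminus\Lambda$. It is additive over components, and $e(T_k)$ is unaffected by changing finitely many ages.

The counting part of the Burton–Keane argument uses only translation invariance, and gives:
$$\text{almost surely, every cluster has at most two ends.}\tag{14}$$
We recall the proof. If (14) fails, some fixed finite connected set has positive probability of being open and of splitting its cluster, when removed, into at least three infinite pieces. Place order $L^d$ disjoint translates of this set in the interior of a box of side $L$, and contract those for which the event occurs. Take a spanning forest of the resulting open graph in the box, and prune it until all leaves lie on the boundary. Each contracted vertex has degree at least 3 in this forest. So there are $O(L^{d-1})$ of them, although their expected number has order $L^d$. This is a contradiction.

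**Lemma 8.** *Suppose all ages are distinct and less than 1, and $e(T_k)\ge j$, where $j\in\{2,3\}$. Then there are a finite set of vertices, and a set of new ages for them of positive Lebesgue measure, for which the new $T_k$ has a cluster with at least $j$ ends.*

*Proof.* Choose a finite $\Lambda$ and $j$ distinct infinite components of $T_k\setminus\Lambda$. In each, choose a geodesic ray $R_i$. These rays are induced paths of $\mathbb Z^d$, and no edge joins two of them.

Let $B$ be a box meeting all the rays. Choose $a_i\in R_i$ such that $a_i$ and all later vertices of $R_i$ are at distance at least 2 from $B$. Let $G$ be the graph induced by $B$ and the initial segments of the rays up to the $a_i$. It is finite and connected, and each $a_i$ has degree 1 in it.

We join the $a_i$ by an induced tree, using a standard argument for triangle-free graphs (cf. [8]). Take a shortest path $P$ in $G$ from $a_1$ to $a_2$. If $j=3$, add a shortest path from $a_3$ to $P$, and let $w$ be its last vertex before $P$. Among the added vertices, only $w$ has neighbours on $P$. If it has several, delete the part of $P$ strictly between the first and the last of them. Those two neighbours are non-adjacent, since $\mathbb Z^d$ has no triangles.

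Now restore the tails of the rays beyond the $a_i$. We obtain a connected induced subgraph $\Gamma$ of $\mathbb Z^d$. All its degrees equal 2, except for one vertex $c$ of degree 3 when $j=3$.

Let $A=\Gamma\cap B$. If $j=3$, add to $A$ the vertex $c$ and one neighbour $c'$ of $c$ in $\Gamma$, and increase the age of $c'$ so that it exceeds that of $c$. Then increase the age of every vertex outside $\Gamma$ that is adjacent to $A$, so that it exceeds all ages in $A$. The admissible new ages form a nonempty open set.

Each vertex of $A$ now has at most two younger neighbours, so it is open. Each vertex of $\Gamma\setminus A$ lies on an original ray and has kept its age, so it remains open. Thus $\Gamma$ is open.

Finally, remove $\Lambda$ and the finitely many vertices whose state changed. Far tails of the rays still lie in distinct components. So the cluster containing $\Gamma$ has at least $j$ ends. ∎

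Fubini's theorem gives the following for any null event. For almost every configuration and every finite vertex set, almost every reassignment of the ages on that set avoids the event. Combining this with (14) and Lemma 8 for $j=3$, we get $e(T_k)\le2$ almost surely. In particular, there are at most two infinite clusters.

By ergodicity, the number of infinite clusters is almost surely constant. Suppose it is 2. Lemma 8 for $j=2$ gives modifications in which one cluster has two ends. These modifications preserve $e(T_k)=2$, so they leave exactly one infinite cluster. That is a null event, which contradicts the consequence of Fubini's theorem above. Hence there is at most one infinite cluster, and Theorem 2 is proved. ∎

## References

1. U. Feige, J. Hermon and D. Reichman, On giant components and treewidth in the layers model, *Random Structures Algorithms* 48 (2016). arXiv:1401.6681.
2. J. Hermon, Infinite and giant components in the layers percolation model, *ALEA Lat. Am. J. Probab. Math. Stat.* 15 (2018), 121–149. arXiv:1611.01693.
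3. R. Lyons, The Ising model and percolation on trees and tree-like graphs, *Comm. Math. Phys.* 125 (1989), 337–353.
4. M. D. Penrose, Continuum percolation and Euclidean minimal spanning trees in high dimensions, *Ann. Appl. Probab.* 6 (1996), 528–544.
5. O. Häggström and R. Meester, Nearest neighbor and hard sphere models in continuum percolation, *Random Structures Algorithms* 9 (1996), 295–315.
6. H. Kesten, Asymptotics in high dimensions for percolation, in *Disorder in Physical Systems*, Oxford University Press, 1990, 219–240.
7. R. M. Burton and M. Keane, Density and uniqueness in percolation, *Comm. Math. Phys.* 121 (1989), 501–505.
8. N. Derhy and C. Picouleau, Finding induced trees, *Discrete Appl. Math.* 157 (2009), 3552–3557.
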